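\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\hG}{\widehat{\mathcal G}}
\newcommand{\hB}{\widehat B}
\newcommand{\hN}{\widehat N}
\newcommand{\hP}{\widehat P}
\newcommand{\tX}{\widetilde X}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\tC}{\widetilde C}
\newcommand{\bs}{\backslash}
\newcommand{\is}{\simeq}
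\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title{Matsuki correspondence for sheaves on Kac--Moody flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Matsuki correspondence for sheaves for every complex Kac--Moody group and every loop group of a reductive group, with a symmetric subgroup of the first or of the second kind. The equivalence holds on all partial flag manifolds and on the unitary form $\cG/AN$, with coefficients in any commutative ring. It contains the theorem of Chen and Nadler on the affine Grassmannian. Morse theory is used only for finite-dimensional Levi subgroups, and intertwining functors carry the result from these to all orbits.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

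\section{Introduction}

This paper studies a real form of a Kac--Moody group or loop group together with the corresponding symmetric subgroup. We establish the following:
\begin{enumerate}
\item An order-reversing \emph{duality} between the orbits of the two groups on flag manifolds.
\item An \emph{equivalence} between their equivariant derived categories, on every partial flag manifold and on the unitary form.
\item The compatibility of this equivalence with \emph{Hecke actions}.
\end{enumerate}
We first review what is known for reductive groups and loop groups, then state the results and indicate the method.

\subsection{Reductive groups and loop groups}
Let $G$ be a connected complex reductive group with a compact conjugation $\eta_c$, and let $\theta$ be a holomorphic involution commuting with $\eta_c$. Put $\eta=\theta\eta_c$, $K=G^\theta$, $G_\bR=G^\eta$ and $K_c=K\cap G_\bR$. Matsuki \cite{M} matched the $K$-orbits on the flag manifold of $G$ with the $G_\bR$-orbits. Mirkovi\'c, Uzawa and Vilonen \cite{MUV} used a gradient flow to turn this bijection into an equivalence of equivariant derived categories.

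Let $\cK=\bC((t))$, let $\Gr$ be the affine Grassmannian of $G$, and let $LG_\bR$ be the group of polynomial loops sending the unit circle into $G_\bR$. Nadler \cite{N} matched the $K(\cK)$-orbits on $\Gr$ with the $LG_\bR$-orbits. Chen and Nadler \cite[Theorem 7.1]{CN1} proved an equivalence
\begin{equation}\label{eq:CN}
D_c(K(\cK)\bs\Gr)\is D_!(LG_\bR\bs\Gr)
\end{equation}
with complex coefficients, by Morse theory on the based loop group. A version for large categories is \cite[Theorem 9.1]{CN2}.

In \cite[\S1.2]{CN1} the case of affine flag manifolds was postponed, and an analogue for twisted loop groups was predicted. Chen and Yi \cite{CY} recently obtained the bijections of orbits in both cases. The corresponding equivalences are announced in \cite[\S1.2]{CY} and \cite[Theorem 4.1]{C} as forthcoming work of Chen, Nadler and Yi, again based on Morse theory. We have not seen that work.

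\subsection{Matsuki correspondence for Kac--Moody groups}
Let $\cG$ be the minimal Kac--Moody group of an arbitrary generalized Cartan matrix, or the polynomial loop group of $G$, or $G$ itself. Let $\hG$ be its completion and $\omega$ its compact conjugation, with unitary form $\cG_c$. Write $B=T_cAN$ for the standard Borel subgroup, and $P_J$ for the parabolic subgroup attached to a set $J$ of simple reflections. We consider the spaces
\[
X=\cG/B,\qquad X_J=\cG/P_J,\qquad \tX=\cG/AN .
\]
By the Iwasawa decomposition, $\tX$ is a copy of $\cG_c$.

Fix a holomorphic or antiholomorphic involution $\sigma$ which commutes with $\omega$ and takes $B$ to a conjugate of $B$. Put $\sigma^+=\sigma$ and $\sigma^-=\sigma\omega$. We obtain a diagram of groups
\[
\xymatrix@R=1.3em{&\hG&\\
H^+=\hG^{\sigma^+}\ar[ru]&H^-=\cG^{\sigma^-}\ar[u]&\cG_c\ar[lu]\\
&H_c=\cG_c^{\sigma}\ar[lu]\ar[u]\ar[ru]&}
\]
If $\sigma$ is holomorphic, $H^+$ is a symmetric subgroup of the first kind and $H^-$ is its real form. If $\sigma$ is antiholomorphic, $H^-$ is a symmetric subgroup of the second kind and $H^+$ is its real form. For an indecomposable symmetrizable Cartan matrix every involution is of one of these two kinds \cite{PK}.

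\begin{thm}[Theorems \ref{t:orbits} and \ref{t:order} below]\label{i:orbits}
Let $J$ be of finite type. There is a canonical bijection between $H^+$-orbits and $H^-$-orbits on $X_J$, and it reverses the closure order. On $X$, dual orbits meet in a single $H_c$-orbit.
\end{thm}

Fix a nonzero commutative ring $k$. We write $D(-)$ for the unbounded derived category of sheaves of $k$-modules, with no condition of constructibility or support (Appendix \ref{s:app}). For a $\hG$-space $Y$, consider
\begin{equation}\label{eq:ups}
H^+\bs Y\xleftarrow{\ q\ }H_c\bs Y\xrightarrow{\ p\ }H^-\bs Y,
\qquad \Upsilon=p_*q^* .
\end{equation}
The following is our main result.

\begin{thm}[Theorems \ref{t:main}, \ref{t:order} and Proposition \ref{p:hecke} below]\label{i:main}
Let $Y=\tX$, or let $Y=X_J$ for an arbitrary set $J$ of simple reflections. Then
\[
\Upsilon:D(H^+\bs Y)\longrightarrow D(H^-\bs Y)
\]
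is an equivalence. On the flag manifolds $X_J$ with $J$ of finite type it has two further properties:
\begin{enumerate}
\item It takes the $!$-extensions from an $H^+$-orbit onto the $*$-extensions from the dual orbit, and preserves their stalks along these orbits up to a shift.
\item It commutes with the Hecke actions by right convolution.
\end{enumerate}
\end{thm}

\begin{remark}
On $\tX$ there are in general uncountably many orbits, and our sheaves need not be monodromic. The equivalence restricts to the monodromic sheaves (Remark \ref{r:mon}).
\end{remark}

\begin{remark}
In general neither factor of the level $AN$ can be made smaller. Take the loop group of $G=\bC^\times$ and $\sigma=\mathrm{id}$, so that $H^+=\cK^\times$ and $H^-=S^1\times t^{\mathbb Z}$. Let $Q$ be $1+t\bC[[t]]$ or $\bR_{>0}\cdot(1+t^2\bC[[t]])$. In both cases $D(H^+\bs\hG/Q)=D(k)$, and $\Upsilon$ produces only constant sheaves. But $H^-\bs\hG/Q$ is $\bR_{>0}$ in the first case and $\bC$ in the second.
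\end{remark}

\subsection{Three families of loop groups}
For $\cG=G(\bC[t,t^{-1}])$ we have $\omega(\gamma)(t)=\eta_c(\gamma(\bar t^{-1}))$. The theorems apply at every parahoric level to the following involutions:
\[
\begin{array}{c|c|c|c}
&\sigma(\gamma)(t)&H^+&H^-\\ \hline
\text{(i)}&\theta(\gamma(t))&K(\cK)&LG_\bR\\
\text{(ii)}&\theta(\gamma(-t))&\{\gamma(-t)=\theta(\gamma(t))\}&\{\gamma(-\bar t^{-1})=\eta(\gamma(t))\}\\
\text{(iii)}&\eta(\gamma(\bar t))&G_\bR(\bR((t)))&\{\gamma(t^{-1})=\theta(\gamma(t))\}
\end{array}
\]
In family (i), with $Y=\Gr$ and $k=\bC$, Verdier duality turns Theorem \ref{i:main} into \eqref{eq:CN}; see \S\ref{ss:compare}. Families (i) and (ii) give the two generalizations proposed in \cite{CN1}. These are the cases announced by Chen, Nadler and Yi, and we claim no priority for their statements. To our knowledge the equivalence is new for family (iii), for all indefinite types, for general coefficients, and for non-monodromic sheaves on $\tX$.

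\subsection{The method}
A $\sigma$-stable parabolic subgroup of finite type lies in a closed $H^+$-orbit and in an open $H^-$-orbit. Over this pair of orbits, $\Upsilon$ is the Matsuki functor of a finite-dimensional Levi subgroup, which we treat following \cite{MUV}. Every other orbit is reached from these by complex simple reflections. The corresponding intertwining functors are invertible and commute with $\Upsilon$. This determines $\Upsilon$ on standard objects and also gives full faithfulness.

Induction along complex reflections goes back to Lusztig--Vogan \cite{LV} and Springer \cite{Sp}. Orbits of involutions of Kac--Moody groups were studied by Kac--Wang \cite{KW} and by Gramlich--Horn--M\"uhlherr \cite{GHM}. For the involution exchanging two equal factors, $\Upsilon$ is a Radon transform as in \cite{BBM,Y}, and the use of invertible Hecke operators is modelled on that case. We do not construct a flow in infinite dimensions, and we do not generalize the nearby cycles equivalence of \cite{CN1}.

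\subsection{Organization}
In Section \ref{s:orbits} we parametrize the orbits. In Section \ref{s:red} we prove the equivalence on $\tX$ for reductive groups, and in Section \ref{s:int} we study intertwining functors. In Section \ref{s:main} we combine the two to prove the equivalence in general, and deduce the reversal of closure orders. In Section \ref{s:hecke} we treat Hecke actions and the comparison with \cite{CN1}. Appendix \ref{s:app} fixes our conventions on spaces and sheaves.

\section{$H^+$ and $H^-$-orbits on $X$}\label{s:orbits}
In this section we index both families of orbits by one set, and describe how they are built from orbits in Levi subgroups. The words \emph{compact family}, \emph{cover} and \emph{fibre bundle} are used as in Appendix \ref{s:app}.

\subsection{Group data}
The pair $\cG\subset\hG$ is one of the following:
\begin{enumerate}[(a)]
\item a connected complex reductive group, with $\hG=\cG$;
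\item $G(\bC[t,t^{-1}])\subset G(\cK)$, with $G$ connected reductive;
\item the minimal and the complete Kac--Moody group of a generalized Cartan matrix, with their ind-scheme structures \cite{Ku,Ma}.
\end{enumerate}
Let $B=TN$ and $B^-=TN^-$ be the standard opposite Borel subgroups of $\cG$; in case (b) they are Iwahori subgroups. Here $T$ is a finite-dimensional torus. Its normalizer $\cN$ satisfies $\cN/T=W\rtimes\Omega$, where $(W,S)$ is a Coxeter system of finite rank and $\Omega$ consists of the elements of length zero. An \emph{ideal} is a finite subset of $\cN/T$ stable under going down in the Bruhat order.

We write $\alpha_s$ for the simple roots and $N_\alpha$ for the real root subgroups. For $J\subset S$ we put $P_J=BW_JB$, and call $J$ \emph{of finite type} if $W_J$ is finite. A hat denotes closure in $\hG$, and a subscript $c$ denotes $\omega$-fixed points. We use the following standard facts; see \cite[Chapters V--VII]{Ku}, \cite{KP} and \cite[Chapter 8]{PS}.

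\begin{enumerate}[(G1)]
\item There are decompositions $\hG=\bigsqcup\hN\nu\hN$ and $\cG=\bigsqcup N\nu N=\bigsqcup N\nu N^-$ over $\nu\in\cN$. The element $\nu$ varies continuously on each cell $\hB w\hB$ and $BwB^-$. The Bruhat cells multiply as in a Tits system. The cell $BwB$ meets $BvB^-$ only if $v\le w$, and $BwB\cap BwB^-=Bw$.
\item For an ideal $\Sigma$, the set $\hB\Sigma\hB$ is closed in $\hG$ and $B\Sigma B^-$ is open in $\cG$. A compact family in $\hG$ meets finitely many Bruhat cells. The space $X=\cG/B=\hG/\hB$ is the union of its projective Schubert varieties.
\item The conjugation $\omega$ exchanges $N_\alpha$ and $N_{-\alpha}$. We have $T=T_c\times A$ with $A$ a real vector group, and $\cN=\cN_c\ltimes A$.
\item For $J$ of finite type, $L_J=P_J\cap\omega(P_J)$ is connected reductive with compact form $L_{J,c}$. We have $\hP_J=L_J\ltimes\hN_J$ with $\hN_J$ pro-unipotent. Multiplication gives an isomorphism $N_J\times L_J\times\omega(N_J)\is BW_JB^-$.
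\item The groups $N\cap wN^-w^{-1}$ are finite-dimensional and unipotent.
\end{enumerate}
We choose all representatives $\dot w$ in $\cN_c$. The space $\tX=\cG/AN=\hG/A\hN$ is a principal $T_c$-bundle over $X$, and a tilde will denote preimages in it. The preimage of a Schubert variety is the image of a compact set $T_cL_{s_1,c}\cdots L_{s_r,c}\dot\tau$ with $\tau\in\Omega$. Hence $\cG_c\to\tX$ is a cover.

We also use the rigidity of involutions in a Lie group:
\begin{itemize}
\item[(R)] The conjugacy classes under the identity component are open in the set of elements of square one, and the orbit maps onto them have local sections.
\end{itemize}

\subsection{Positions and core points}
Fix a holomorphic or antiholomorphic involution $\sigma$ of $\cG$ and of $\hG$, commuting with $\omega$ on $\cG$, such that $\sigma(B)=vBv^{-1}$ for some $v\in\cG$. We may take $v\in\cG_c$. Define $\sigma^\pm$, $H^\pm$ and $H_c$ as in the introduction.

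Form the extended group $\cG^e=\cG\rtimes\{1,\varsigma\}$, in which $\varsigma$ acts by $\sigma$, and let $\omega$ fix $\varsigma$. The element $v^{-1}\varsigma$ is fixed by $\omega$ and normalizes $B$, $B^-$ and $T$, so it permutes the root subgroups. Therefore (G1)--(G3) hold for $\cG^e$, with the normalizer $\cN^e$ of $T$ and the group $W^e=\cN^e/T=W\rtimes\Omega^e$. Put
\[
a^+(g)=g^{-1}\varsigma g\quad(g\in\hG),\qquad a^-(g)=g^{-1}\varsigma\,\omega(g)\quad(g\in\cG).
\]
The fibres of $a^\pm$ are the cosets $H^\pm g$, and
\begin{equation}\label{eq:cocycle}
a^+(g)^{-1}=a^+(g),\qquad a^-(g)^{-1}=\omega(a^-(g)).
\end{equation}
For $u\in\cG_c$ the two elements agree, and we call them $a(u)$. The involutions $\sigma_u^+=\Ad a(u)$ and $\sigma_u^-=\sigma_u^+\omega$ have fixed groups $u^{-1}H^\pm u$.

Write $a^+(g)\in\hN\nu^+\hN$ and $a^-(g)\in N\nu^-N^-$, and let $\kappa^\pm(g)$ be the projection of $\nu^\pm$ to $\cN^e_c$. It is an involution by \eqref{eq:cocycle}. Its $T_c$-conjugacy class $\kappa^\pm(x)$ depends only on the $H^\pm$-orbit of $x=gB$. The image $w^\pm(x)\in W^e$ is called the \emph{position} of $x$.

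Let $X^\pm_w$ be the locus where $w^\pm=w$, and let $X^\pm_\Sigma$ be the locus where $w^\pm\in\Sigma$. By (G1) and (R), the class $\kappa^\pm$ is locally constant on $X^\pm_w$ and takes finitely many values there. By (G1) we have $w^-\le w^+$. By (G2), for every ideal $\Sigma$,
\begin{equation}\label{eq:ideal}
X^+_\Sigma\ \text{is closed},\qquad X^-_\Sigma\ \text{is open},\qquad X^+_\Sigma\subset X^-_\Sigma .
\end{equation}
Moreover, every compact family in $X$ lies in some $X^+_\Sigma$.

\begin{definition}
A point $x=uB$ with $u\in\cG_c$ is a \emph{core point} if $a(u)\in\cN^e$, that is, if $\sigma$ preserves the torus $uTu^{-1}$.
\end{definition}

Since $BwB\cap BwB^-=Bw$, a point $x$ is a core point if and only if $w^+(x)=w^-(x)$. At a core point, $\kappa^+$ and $\kappa^-$ both equal the class of $a(u)$. Two core points are $H_c$-conjugate if and only if these classes agree.

\subsection{The finite-dimensional flow}
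Suppose in this subsection that $\cG=L$ is reductive, and write $K^\pm$, $K_c$ for $H^\pm$, $H_c$. Let $y\in\Lie A$ correspond under the Killing form to a regular dominant integral weight, and put $y_u=\Ad_u(y)$ for $u\in L_c$. Let $\xi$ be the vector field on $X$ whose value at $uB$ is the infinitesimal action of $\sigma(y_u)$. Up to a scalar, $\xi$ is the gradient of the norm square of the moment map of $K_c$.

\begin{thm}[{\cite{M}, \cite[\S3]{MUV}}]\label{t:MUV}
The field $\xi$ is the gradient of a $K_c$-invariant Morse--Bott function. Its zeros are the core points, and they form finitely many $K_c$-orbits. The stable and unstable manifolds of each of these orbits are, in some order, a single $K^+$-orbit and a single $K^-$-orbit.
\end{thm}

The groups $K^\pm$ may be disconnected. This does not affect the statement, because $K^\pm/K_c$ is a Euclidean space by the Cartan decomposition. For general $\cG$ we deduce the following.

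\begin{lemma}\label{l:levi}
Let $J$ be of finite type and $u\in\cG_c$, and suppose that $a(u)$ normalizes $L_J$. Then every point of $uL_JB/B$ is moved to a core point by an element of $H^\pm\cap uL_Ju^{-1}$.
\end{lemma}
\begin{proof}
Apply Theorem \ref{t:MUV} to $L_J$ with the involution $\sigma_u^+$.
\end{proof}

\subsection{Simple reflections}
A \emph{Levi coset} is a set $W_J\delta\subset W^e$, where $J$ is of finite type and $\delta\in\Omega^e$ is an involution which normalizes $J$ and lies over $\varsigma$. It is an ideal. The next lemma is due to Richardson and Springer \cite{R,Sp}; we recall the argument.

\begin{lemma}\label{l:rich}
Let $w\in W^e$ be an involution lying over $\varsigma$. For $s\in S$, either $sws=w$ or $\ell(sws)=\ell(w)\pm2$. If no $s$ satisfies $\ell(sws)<\ell(w)$, then $w$ lies in a Levi coset.
\end{lemma}
\begin{proof}
We have $\ell(sw)=\ell(ws)$, so the first claim follows from the exchange property. For the second, let $J$ be the set of right descents of $w$. It is of finite type; let $w_J$ be the longest element of $W_J$. By hypothesis $w$ commutes with each $s\in J$, so $w\alpha_s=-\alpha_s$ for these $s$.

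Thus $\delta=ww_J=w_Jw$ is an involution permuting the roots $\alpha_s$ with $s\in J$. For $s\notin J$, the root $w\alpha_s$ is positive and is not a root of $L_J$. Hence $\delta\alpha_s=w_Jw\alpha_s$ is positive. It follows that $\delta$ has length zero.
\end{proof}

An \emph{$s$-line} is a fibre of the $\mathbb P^1$-bundle $X\to X_{\{s\}}$.

\begin{lemma}\label{l:line}
Let $x=uB$ be a core point of position $w$. Let $s\in S$ and $\alpha=\alpha_s$, and fix a sign $\pm$.
\begin{enumerate}
\item Suppose $\ell(sws)=\ell(w)\pm2$. There is a continuous map $r:N_\alpha\to\hN$ with $r(n)\in n\hN_s$ and $ur(n)u^{-1}\in H^\pm$. Hence the complement of $x$ in its $s$-line lies in the $H^\pm$-orbit of the core point $u\dot sB$, whose position is $sws$.
\item In all cases, every point of the $s$-line through $x$ is $H^\pm$-conjugate to a core point of the same line.
\end{enumerate}
\end{lemma}
\begin{proof}
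(1) The involution $\sigma_u^\pm$ exchanges $N_\alpha$ and $N_\beta$, where $\beta=\pm w\alpha$. The root $\beta$ is positive by the hypothesis on lengths, and $\beta\ne\alpha$ because $sws\neq w$. The group $\hN\cap\sigma_u^+(\hN)$ is pro-unipotent, and $N\cap\sigma_u^-(N)$ is unipotent by (G5). The one with the given sign is $\sigma_u^\pm$-stable and contains $N_\alpha$ and $N_\beta$. So for $e\in\Lie N_\alpha$ we may put
\[
r(\exp e)=\exp(e+\sigma_u^\pm e).
\]
This element is fixed by $\sigma_u^\pm$. It maps to $\exp e$ under $\hN\to\hN/\hN_s=N_\alpha$, since this homomorphism kills $N_\beta$.

(2) If $sws\ne w$, then (1) applies either to $x$ or to $u\dot sB$. If $sws=w$, then $a(u)$ normalizes $L_s$ and Lemma \ref{l:levi} applies.
\end{proof}

\subsection{Parametrization of orbits}
Let $\Lambda$ be the set of $H_c$-orbits of core points. For $\lambda\in\Lambda$, write $C_\lambda$ for the orbit and $w_\lambda$ for its position. Only finitely many $\lambda$ have a given position.

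\begin{thm}\label{t:orbits}
We have the following.
\begin{enumerate}
\item Every $H^\pm$-orbit on $X$ contains exactly one $C_\lambda$. The orbit $\cO^\pm_\lambda$ containing $C_\lambda$ is open and closed in $X^\pm_{w_\lambda}$, and $\cO^+_\lambda\cap\cO^-_\lambda=C_\lambda$.
\item For any $J\subset S$, the orbits $\cO^+_\lambda$ and $\cO^+_\mu$ have the same image in $X_J$ if and only if $\cO^-_\lambda$ and $\cO^-_\mu$ do.
\end{enumerate}
\end{thm}
\begin{proof}
(1) We show that $x=uB$ is $H^\pm$-conjugate to a core point. For both signs we use induction on the length of $w=w^+(x)$.

Suppose that $w$ lies in a Levi coset $W_J\delta$. Then $a(u)$ lies in $P_J\dot\delta$ and is fixed by $\omega$, so it lies in $L_{J,c}\dot\delta$. Thus Lemma \ref{l:levi} applies.

Otherwise, Lemma \ref{l:rich} gives $s$ with $\ell(sws)=\ell(w)-2$. Write $a(u)=b\dot sc$ with $b\in B$ and $c\in BswB$. Then
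\[
a^+(ub\dot s)=cb\dot s\in BswB\cup BswsB .
\]
As $sw$ is not an involution, the point $x'=ub\dot sB$ has $w^+(x')=sws$. By induction, some $h\in H^\pm$ moves $x'$ to a core point. Then $hx$ lies on the $s$-line through that core point, and Lemma \ref{l:line}(2) applies.

The invariant $\kappa^\pm$ is constant on $H^\pm$-orbits and separates the $C_\lambda$. Hence its fibres are exactly the orbits, and each contains one $C_\lambda$. They are open and closed in $X^\pm_{w_\lambda}$ because $\kappa^\pm$ is locally constant there. A point of $\cO^+_\lambda\cap\cO^-_\lambda$ has $w^+=w^-$, so it is a core point and lies in $C_\lambda$.

(2) Two points have the same image in $X_J$ if and only if they are joined by a chain of $s$-lines with $s\in J$. By (1) and Lemma \ref{l:line}(2), some $s$-line meets both $\cO^\pm_\lambda$ and $\cO^\pm_\mu$ if and only if some $s$-line meets both $C_\lambda$ and $C_\mu$. The last condition does not involve the sign.
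\end{proof}

Write $\lambda\xrightarrow{s}\lambda'$ if $\ell(sw_\lambda s)=\ell(w_\lambda)+2$ and $u\dot sB\in C_{\lambda'}$ for $uB\in C_\lambda$. In this case Lemma \ref{l:line}(1) shows that $\cO^\pm_\lambda\cup\cO^\pm_{\lambda'}$ is a union of $s$-lines. Each such line meets $\cO^+_\lambda$, respectively $\cO^-_{\lambda'}$, in exactly one point.

Say that a label is \emph{of Levi type} if its position lies in a Levi coset. By Lemma \ref{l:rich}, every other label is the target of an arrow $\lambda\xrightarrow{s}\lambda'$.

\subsection{Orbits of Levi type}
Let $\Sigma=W_J\delta$ be a Levi coset. Put $L=L_J$ and $M=\hP_J/A\hN=L/(AN\cap L)$.

\begin{prop}\label{p:levi}
There are finitely many $u_i\in\cG_c$ with $a(u_i)\in L_c\dot\delta$ having the following property. Let $K_i^\pm$ be the fixed group of $\sigma^\pm_{u_i}$ in $L$, let $K_{i,c}=K_i^+\cap K_i^-$, and let $R_i$ be the fixed group of $\sigma^+_{u_i}$ in $\hN_J$. Then the maps $m\mapsto u_im$ identify the diagram
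\[
H^+\bs\tX^+_\Sigma\longleftarrow H_c\bs\tX^+_\Sigma\longrightarrow H^-\bs\tX^-_\Sigma
\]
with the disjoint union of the diagrams
\[
(K_i^+\ltimes R_i)\bs M\longleftarrow K_{i,c}\bs M\longrightarrow K_i^-\bs M .
\]
The groups $R_i$ are contractible and act trivially on $M$.
\end{prop}
\begin{proof}
The sets $X^\pm_\Sigma$ are the preimages of the subsets
\[
Y^+=\{gP_J: a^+(g)\in P_J\dot\delta\},\qquad Y^-=\{gP_J:a^-(g)\in N_JL\dot\delta\,\omega(N_J)\}
\]
of $X_J$. After a cover, a compact family in $Y^+$ lifts to a family $u$ in $\cG_c$, and then $a(u)\in L_c\dot\delta$.

Likewise a compact family in $Y^-$ lifts to a family $g$ in $\cG$. By (G4) we can write $a^-(g)=nln'$ continuously, with $n\in N_J$, $l\in L\dot\delta$ and $n'\in\omega(N_J)$. Relation \eqref{eq:cocycle} forces $n'=\omega(n)^{-1}$. After replacing $g$ by $gn$ we therefore have $a^-(g)\in L\dot\delta$.

Apply (R) to $a(u)$ in the compact group $L_c\cup L_c\dot\delta$, and to $a^-(g)\omega$ in $(L\cup L\dot\delta)\rtimes\langle\omega\rangle$. After a further cover, and right multiplication by a family in $L_c$ or $L$, the functions $a(u)$ and $a^-(g)$ become locally constant. Their fibres are cosets of $H_c$ and $H^-$. It follows that the $H_c$-orbits in $Y^+$ and the $H^-$-orbits in $Y^-$ are open, and that their orbit maps are covers. It also follows that $H_c$ has finitely many orbits in $Y^+$. Let $u_iP_J$ represent them.

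Every $H^\pm$-orbit in $Y^\pm$ meets $Y^+$, since a core point in $X^\pm_\Sigma$ lies in $X^+_\Sigma$. Suppose $h\in H^\pm$ carries $u_iP_J$ to $u_jP_J$. By Lemma \ref{l:levi} there is a core point $x$ over $u_iP_J$, and $hx$ is $H^\pm$-conjugate to a core point $x'$ over $u_jP_J$. By Theorem \ref{t:orbits}, $x$ and $x'$ are $H_c$-conjugate, so $i=j$. Thus the points $u_iP_J$ also represent the $H^\pm$-orbits in $Y^\pm$.

The involution $\sigma^+_{u_i}$ preserves $L$ and $\hN_J$, while $\sigma^-_{u_i}$ carries $P_J$ to $\omega(P_J)$. So, after conjugation by $u_i^{-1}$, the stabilizers of $u_iP_J$ in $H^+$, $H_c$ and $H^-$ are $K_i^+\ltimes R_i$, $K_{i,c}$ and $K_i^-$. This gives the identification. Finally, the exponential map identifies $R_i$ with a real pro-vector space, and $\hN_J$ acts trivially on $M$.
\end{proof}

\section{The correspondence for reductive groups}\label{s:red}
In this section we prove the equivalence on $\tX$ in finite dimensions. The argument is that of \cite{MUV}, applied to a lift of their flow.

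\subsection{Standard and costandard objects}
For the moment let $\cG$ be arbitrary, and let $\Upsilon$ be the functor \eqref{eq:ups} for $Y=\tX$. Let $\Delta_\lambda\subset D(H^+\bs\tX)$ be the full subcategory of $!$-extensions from $\tO^+_\lambda$. It consists of the objects whose stalks vanish outside $\tO^+_\lambda$. Let $\nabla_\lambda\subset D(H^-\bs\tX)$ be the full subcategory of $*$-extensions from $\tO^-_\lambda$. It is the right orthogonal of the objects whose stalks vanish on $\tO^-_\lambda$. We will prove the following for every label:
\begin{itemize}
\item[$(*_\lambda)$] The functor $\Upsilon$ restricts to an equivalence $\Delta_\lambda\is\nabla_\lambda$. There is an integer $d_\lambda$ such that $(\Upsilon F)_x\is F_x[-d_\lambda]$ for all $F\in\Delta_\lambda$ and $x\in\tC_\lambda$.
\end{itemize}

\subsection{Lifting the flow}
For the rest of the section $\cG=L$ is reductive. Let $\iota_\pm:\tC_\lambda\to\tO^\pm_\lambda$ be the inclusions.

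\begin{lemma}\label{l:flow}
The flow of $\xi$ lifts to a $K_c\times T_c$-equivariant flow on $\tX$ with the following properties.
\begin{enumerate}
\item It preserves every $K^+$-orbit and every $K^-$-orbit.
\item Its limits define retractions $\phi_\pm:\tO^\pm_\lambda\to\tC_\lambda$, which are bundles of Euclidean spaces. If $E\in D(K_c\bs\tO^\pm_\lambda)$ is constant along trajectories, then $\phi_{\pm*}E\is\iota_\pm^*E$ and $\phi_{\pm!}E\is\iota_\pm^!E$.
\item Restriction is an equivalence $D(K^\pm\bs\tO^\pm_\lambda)\is D(K_c\bs\tC_\lambda)$. The object $b^\pm$ corresponding to $b$ pulls back to $\phi_\pm^*b$ on $K_c\bs\tO^\pm_\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define a vector field on $\tX=L_c$ by letting $\sigma(y_u)$ act at the point $u$. It is $K_c\times T_c$-invariant, lifts $\xi$, and vanishes over the core points. The element $y_u$ acts trivially at $u$, and $\omega(y_u)=-y_u$. So the same tangent vector is generated by
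\[
y_u+\sigma^+(y_u)\in\Lie K^+\qquad\text{and by}\qquad -y_u-\sigma^-(y_u)\in\Lie K^- .
\]
This proves (1).

A Morse--Bott trajectory in $\cO^\pm_\lambda$ approaches $C_\lambda$ exponentially fast, locally uniformly. The speed of the lifted trajectory is bounded by a multiple of the distance to $\tC_\lambda$. Hence the limit $\phi_\pm$ exists and is continuous. It is $T_c$-equivariant, so $\tO^\pm_\lambda=\cO^\pm_\lambda\times_{C_\lambda}\tC_\lambda$, with the flow acting on the first factor. This is a bundle of Euclidean spaces over $\tC_\lambda$, and the flow makes it the fibrewise open cone on a sphere bundle. The two isomorphisms in (2) are then the contraction lemma \cite[Lemma 5.4]{MUV}, \cite[Proposition 3.7.5]{KS}.

Let $uB\in C_\lambda$, and let $Z$ be the fixed group of $\sigma_u^+$ in $T_c$. After conjugation by $u^{-1}$, the stabilizer of $uB$ in $K_c$ is $Z$. Its stabilizer in $K^\pm$ is the semidirect product of $Z$ with the contractible group $(A\cdot(N\cap\sigma_u^\pm N))^{\sigma_u^\pm}$, which acts trivially on the fibre $B/AN$. The first claim of (3) follows from (S4).

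The same description shows that the $K^\pm$-orbits in $\tO^\pm_\lambda$ are closed in $\tO^\pm_\lambda$. By (1), each fibre of $\phi_\pm$ therefore lies in one orbit. So $b^\pm$ is constant on these fibres, and (S4) gives the second claim.
\end{proof}

\subsection{The equivalence}
\begin{prop}\label{p:red}
If $\cG$ is reductive, then $\Upsilon$ is an equivalence on $\tX$, and $(*_\lambda)$ holds for all $\lambda$.
\end{prop}
\begin{proof}
The maps $p$ and $q$ are smooth, so $\Upsilon$ has the left adjoint $\Phi=q_\natural p^*$ by (S3). Fix $\mu\in\Lambda$, and consider the inclusions
\[
i_\pm:K_c\bs\tO^\pm_\mu\to K_c\bs\tX,\qquad j_\pm:K^\pm\bs\tO^\pm_\mu\to K^\pm\bs\tX .
\]
For an embedding or submersion $f$ of manifolds, put $\varpi_f=f^!k$. It is a shifted local system of rank one.

If $\omega(z)=-z$, then $2z=(z+\sigma^+z)+(z+\sigma^-z)$. Hence $\Lie K^++\Lie K^-$ contains $\sqrt{-1}\,\Lie L_c$, which surjects onto every tangent space of $X$. Since $\tO^\pm_\mu$ is $T_c$-stable, the action map $K^\mp\times\tO^\pm_\mu\to\tX$ is a submersion. So the maps $q\,i_-$ and $p\,i_+$ are smooth. For $F\in D(K^+\bs\tX)$ and $F'\in D(K^-\bs\tX)$ this gives
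\begin{equation}\label{eq:trans}
i_-^!q^*F\is i_-^*q^*F\otimes\varpi_{i_-},\qquad i_+^!p^*F'\is i_+^*p^*F'\otimes\varpi_{i_+}.
\end{equation}
All of these objects are constant along trajectories, by Lemma \ref{l:flow}(1).

For $b\in D(K_c\bs\tC_\mu)$, Lemma \ref{l:flow} and \eqref{eq:trans} give
\[
\Hom(j_{-!}b^-,\Upsilon F)=\Hom(b,\phi_{-*}i_-^!q^*F)=\Hom\big(b,(q^*F\otimes\varpi_{i_-})|_{\tC_\mu}\big).
\]
Thus, functorially in $F$,
\[
(j_-^!\Upsilon F)|_{\tC_\mu}\is F|_{\tC_\mu}\otimes\varpi_{i_-}|_{\tC_\mu}.
\]
For $F\in\Delta_\lambda$ the right side vanishes unless $\mu=\lambda$, so $\Upsilon F\in\nabla_\lambda$. The case $\mu=\lambda$, together with Lemma \ref{l:flow}(3), proves $(*_\lambda)$. Here $d_\lambda$ is the real codimension of $\cO^-_\lambda$.

In the same way, using smooth base change for $q$,
\[
\Hom(\Phi F',j_{+*}b^+)=\Hom(i_+^*p^*F',\phi_+^*b)=\Hom\big(\phi_{+!}(i_+^*p^*F'\otimes\varpi_{\phi_+}),b\big).
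\]
By Lemma \ref{l:flow}(2) and \eqref{eq:trans}, the first argument on the right is an invertible twist of
\[
\iota_+^!i_+^!p^*F'=\iota_-^!i_-^!p^*F'=\iota_-^!p^*j_-^!F' .
\]
If $F'\in\nabla_\lambda$ and $\mu\ne\lambda$, this vanishes. Hence $j_+^*\Phi F'=0$ for all $\mu\neq\lambda$, and $\Phi$ maps $\nabla_\lambda$ into $\Delta_\lambda$.

The adjunction between $\Phi$ and $\Upsilon$ therefore restricts to an adjunction between $\nabla_\lambda$ and $\Delta_\lambda$, in which the right adjoint is an equivalence. So the unit is invertible on $\nabla_\lambda$ and the counit is invertible on $\Delta_\lambda$. These subcategories generate under cones, which finishes the proof.
\end{proof}

\section{Intertwining functors}\label{s:int}
We return to a general $\cG$. In this section we attach an autoequivalence to each simple reflection, and compute its effect along an arrow $\lambda\xrightarrow{s}\lambda'$.

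\subsection{The functor $T_s$}
Let $\varphi_s:\SL_2\to L_s$ be the root homomorphism compatible with $\omega$, and take $\dot s=\varphi_s\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Let $A_s$ be the kernel of $\alpha_s$ on $A$. The group
\[
Q_s=(\SL_2\times A_s)\ltimes\hN_s
\]
maps to $\hG$, and acts on $\bC^2$ through $\SL_2$. The stabilizer of the ray $\bR_{>0}e_1$ maps isomorphically onto $A\hN$.

Consequently $\tX\to\hG/Q_s$ is the bundle of real rays in a $\hG$-equivariant complex vector bundle of rank two, equipped with a volume form $\det$. Here $\hG/Q_s$ is a quotient stack. We call the fibres of this bundle \emph{$s$-spheres}. Each $s$-sphere maps onto an $s$-line by the Hopf fibration.

For any subgroup $H\subset\hG$, define an endofunctor $T_s=\mathrm{pr}_{2!}\mathrm{pr}_1^*$ of $D(H\bs\tX)$ by the correspondence of pairs of rays $(v,v')$ with $\det(v,v')\in\bR_{>0}$. Its stalks are
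\begin{equation}\label{eq:stalk}
(T_sF)_{v'}=\Gamma_c\big(\{v:\det(v,v')>0\},F\big).
\end{equation}

\begin{lemma}\label{l:inv}
The functor $T_s$ is an equivalence, and it commutes with $\Upsilon$. An object $F$ vanishes on a given $s$-sphere if and only if $T_sF$ does.
\end{lemma}
\begin{proof}
Let $\Psi$ and $\Theta$ be the transforms defined in the same way by the correspondences
\[
\{(v,v'):\operatorname{Re}\det(v,v')>0\},\qquad \{(v,e^{i\vartheta}v):|\vartheta|<\pi/2\}.
\]
A pair $(v,v')$ lies in the first set if and only if $\det(e^{i\vartheta}v,v')>0$ for some $\vartheta$ with $|\vartheta|<\pi/2$, and this $\vartheta$ is unique. Hence $\Psi=T_s\circ\Theta$.

Both $\Psi$ and $\Theta$ are given by families of open hemispheres, in bundles of $3$-spheres and of circles respectively. They are Fourier--Sato transforms \cite[\S\S3.6, 3.7]{KS}, and are invertible for the following reason. If an open and a closed hemisphere have different centres, their intersection is empty or is a half-space, so its compactly supported cohomology vanishes. If the centres agree, the intersection is an open ball. By (S2), the composite in either order with the transposed transform for closed hemispheres thus has an invertible kernel on the diagonal. Therefore $T_s$ is an equivalence.

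By (S2), $T_s$ commutes with every base change over $H\bs\hG/Q_s$. Restricting to one sphere gives the last claim. Moreover $T_s$ commutes with $q^*$ and $p^*$. Being an equivalence, it also commutes with the right adjoint $p_*$.
\end{proof}

\subsection{Complex reflections}
\begin{lemma}\label{l:cx}
Suppose $\lambda\xrightarrow{s}\lambda'$. Then $T_s\Delta_\lambda=\Delta_{\lambda'}$ and $T_s\nabla_\lambda=\nabla_{\lambda'}$. Moreover $(*_\lambda)$ implies $(*_{\lambda'})$.
\end{lemma}
\begin{proof}
Put $(Z_0,Z_1)=(\tO^+_\lambda,\tO^+_{\lambda'})$ for the sign $+$, and $(Z_0,Z_1)=(\tO^-_{\lambda'},\tO^-_\lambda)$ for the sign $-$. Then $Z_0\cup Z_1$ is a union of $s$-spheres. Each of these meets $Z_0$ in the circle of rays of one complex line $l$.

By Lemma \ref{l:line}(1), the unipotent subgroup of $\SL_2$ fixing $l$ acts on this sphere through a continuous family of elements of $H^\pm$. So any $F\in D(H^\pm\bs\tX)$ is constant on its orbits. The orbits in $Z_1$ are exactly the sets $\{v:\det(v,v')>0\}\is\bC$, where $v'$ is a ray in $l$. By \eqref{eq:stalk},
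\begin{equation}\label{eq:shift}
(T_sF)_{v'}\is F_v[-2]\qquad\text{whenever } v'\in Z_0\text{ and }\det(v,v')>0 .
\end{equation}
In particular, $F$ vanishes on $Z_1$ if and only if $T_sF$ vanishes on $Z_0$.

For the sign $+$, this and the last claim of Lemma \ref{l:inv} give $T_s\Delta_\lambda=\Delta_{\lambda'}$. For the sign $-$, it says that $T_s$ carries the objects vanishing on $\tO^-_\lambda$ onto the objects vanishing on $\tO^-_{\lambda'}$. Passing to right orthogonals gives $T_s\nabla_\lambda=\nabla_{\lambda'}$.

Now assume $(*_\lambda)$. Since $T_s$ commutes with $\Upsilon$, we get an equivalence $\Upsilon:\Delta_{\lambda'}\is\nabla_{\lambda'}$. Every point of $\tC_{\lambda'}$ has the form $x'=u\dot sAN$ with $x=uAN\in\tC_\lambda$. These two points are the rays of $e_2$ and $e_1$ in one sphere. For $F\in\Delta_\lambda$, the restriction of $F$ to $\{v:\det(v,e_2)>0\}$ is supported at $e_1$, so $(T_sF)_{x'}\is F_x$. On the other hand \eqref{eq:shift} gives $(T_s\Upsilon F)_{x'}\is(\Upsilon F)_x[-2]$. Thus $(*_{\lambda'})$ holds with $d_{\lambda'}=d_\lambda+2$.
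\end{proof}

\section{Matsuki correspondence for sheaves}\label{s:main}
In this section we establish the equivalence, first on $\tX$ and then on $X_J$, and derive its consequences for orbits.

\begin{thm}[Matsuki correspondence for sheaves]\label{t:main}
For $Y=\tX$, and for $Y=X_J$ with any $J\subset S$, the functor $\Upsilon:D(H^+\bs Y)\to D(H^-\bs Y)$ is an equivalence. On $\tX$, the statement $(*_\lambda)$ holds for every $\lambda\in\Lambda$.
\end{thm}

\subsection{Objects of finite support}
For an ideal $\Sigma$, let $i_\Sigma$ be the closed inclusion of $\tX^+_\Sigma$ and $j_\Sigma$ the open inclusion of $\tX^-_\Sigma$. Let $D^+_\Sigma\subset D(H^+\bs\tX)$ and $D^-_\Sigma\subset D(H^-\bs\tX)$ be the essential images of $i_{\Sigma*}$ and $j_{\Sigma*}$. They are generated under cones by the $\Delta_\lambda$, respectively the $\nabla_\lambda$, with $w_\lambda\in\Sigma$. An object has \emph{finite support} if it lies in some $D^+_\Sigma$. Since $\tX^-_\Sigma$ is open,
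\begin{equation}\label{eq:van}
j_\Sigma^*\nabla_\mu=0\qquad\text{if } w_\mu\notin\Sigma .
\end{equation}

\begin{lemma}\label{l:base}
If $\Sigma$ is a Levi coset, $\Upsilon$ restricts to an equivalence $D^+_\Sigma\is D^-_\Sigma$. The statement $(*_\lambda)$ holds for every $\lambda\in\Lambda$.
\end{lemma}
\begin{proof}
The functor $q^*$ commutes with $i_{\Sigma*}$, and $\tX^+_\Sigma\subset\tX^-_\Sigma$ by \eqref{eq:ideal}. Hence $\Upsilon i_{\Sigma*}=j_{\Sigma*}\Upsilon'$, where $\Upsilon'$ is pullback and pushforward along the diagram of Proposition \ref{p:levi}. By (S4) we may discard the groups $R_i$. Then $\Upsilon'$ is the product of the functors of Proposition \ref{p:red} for $L$ with the involutions $\sigma^+_{u_i}$, and orbits and core points correspond.

This proves the first claim, and also $(*_\lambda)$ for $\lambda$ of Levi type. The other labels follow from Lemma \ref{l:cx}, by induction on $\ell(w_\lambda)$.
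\end{proof}

\begin{lemma}\label{l:ff}
For every ideal $\Sigma$, the functor $\Upsilon$ restricts to an equivalence $D^+_\Sigma\is D^-_\Sigma$.
\end{lemma}
\begin{proof}
By $(*_\lambda)$ it suffices to prove that
\begin{equation}\label{eq:hom}
\Hom(F,F')\longrightarrow\Hom(\Upsilon F,\Upsilon F')
\end{equation}
is an isomorphism for all $F$ of finite support and all $F'\in\Delta_\lambda$. We use induction on $\ell(w_\lambda)$.

Suppose first that $w_\lambda$ lies in a Levi coset $\Sigma_0$. Consider the triangle
\[
F_1\longrightarrow F\longrightarrow i_{\Sigma_0*}i_{\Sigma_0}^*F .
\]
For the third term, \eqref{eq:hom} is an isomorphism by Lemma \ref{l:base}. The first term is a finite extension of objects of $\Delta_\mu$ with $w_\mu\notin\Sigma_0$. We have $\Hom(F_1,F')=0$, because $i_{\Sigma_0}^*F_1=0$. By $(*_\mu)$ and \eqref{eq:van} we also have $j_{\Sigma_0}^*\Upsilon F_1=0$. Since $\Upsilon F'\in D^-_{\Sigma_0}$, this gives $\Hom(\Upsilon F_1,\Upsilon F')=0$. So \eqref{eq:hom} is an isomorphism for $F$.

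Otherwise there is an arrow $\mu\xrightarrow{s}\lambda$. By Lemma \ref{l:cx}, $T_s^{-1}F'\in\Delta_\mu$. By Lemma \ref{l:inv}, $T_s^{-1}F$ is supported on the $s$-spheres meeting the support of $F$, so it has finite support. The equivalence $T_s$ commutes with $\Upsilon$, and the induction hypothesis applies to the pair $(T_s^{-1}F,T_s^{-1}F')$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main} for $\tX$}
For $F\in D(H^+\bs\tX)$, put $F_\Sigma=i_{\Sigma*}i_\Sigma^*F$. Applying (S1) on $H_c\bs\tX$ gives $q^*F=\lim_\Sigma q^*F_\Sigma$. Hence
\[
\Upsilon F=\lim_\Sigma\Upsilon F_\Sigma .
\]
For $\Sigma\subset\Sigma'$, the fibre of $F_{\Sigma'}\to F_\Sigma$ is a finite extension of objects of $\Delta_\mu$ with $w_\mu\notin\Sigma$. By \eqref{eq:van} it is killed by $j_\Sigma^*\Upsilon$. As $j_\Sigma^*$ preserves limits, we conclude that $j_\Sigma^*\Upsilon F\is j_\Sigma^*\Upsilon F_\Sigma$, compatibly in $\Sigma$.

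By (S1) we have
\[
D(H^+\bs\tX)=\lim_\Sigma D(H^+\bs\tX^+_\Sigma),\qquad D(H^-\bs\tX)=\lim_\Sigma D(H^-\bs\tX^-_\Sigma).
\]
We have just shown that $\Upsilon$ is the limit of the functors $j_\Sigma^*\Upsilon i_{\Sigma*}$. These are equivalences by Lemma \ref{l:ff}, so $\Upsilon$ is an equivalence. \qed

\begin{remark}\label{r:mon}
For $\zeta\in\Lie T_c$, let $\mathrm{pr},m_\zeta:\tX\times[0,1]\to\tX$ be the projection and the map $(x,t)\mapsto x\exp(t\zeta)$. An object $F$ is locally constant along $T_c$-orbits if and only if restriction to $t=0$ is an isomorphism $\mathrm{pr}_*m_\zeta^*F\to F$ for every $\zeta$. By (S2) and (S3), $\Upsilon$ commutes with this construction. So it restricts to an equivalence of monodromic categories, with arbitrary monodromy.
\end{remark}

\subsection{Proof of Theorem \ref{t:main} for $X_J$}
Let $\pi:\tX\to X_J$ be the projection, and write $\Upsilon_J$ for the functor on $X_J$. The fibre $\hP_J/A\hN$ is an increasing union of $T_c$-bundles over finite unions of Schubert varieties, and these are compact polyhedra. By (S3), $\pi^*$ preserves limits and $\pi^*\Upsilon_J\is\Upsilon\pi^*$. Since $\pi^*$ is conservative and $\Upsilon$ is an equivalence, $\Upsilon_J$ preserves limits.

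We claim that the adjoint map
\begin{equation}\label{eq:mate}
\Upsilon_J\pi_*\longrightarrow\pi_*\Upsilon
\end{equation}
is an isomorphism. We may check this after applying $\pi^*$. By (S3), $\pi^*\pi_*=f_{1*}f_2^*$, where $f_1$ and $f_2$ are the projections of $\tX\times_{X_J}\tX$. This fibre product is the increasing union of the closed $\hG$-stable subsets of pairs whose relative position has length at most $n$. If $f_1^n$, $f_2^n$ are the projections of the $n$-th subset, (S1) gives
\[
\pi^*\pi_*=\lim_n\ (f^n_1)_*(f^n_2)^* .
\]
Both projections are fibre bundles whose fibres are compact polyhedra. So the exchange maps for $\Upsilon$ with $(f^n_1)_*$ and with $(f^n_2)^*$ are isomorphisms, by (S2) and (S3). The equivalence $\Upsilon$ commutes with the limit, and the claim follows.

By \eqref{eq:mate} and the case of $\tX$, the functor $\Upsilon_J$ induces an isomorphism
\[
\Hom(F,\pi_*E)\is\Hom(\Upsilon_JF,\Upsilon_J\pi_*E)
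\]
for all $F$ and $E$. On either side of the correspondence, every object on $X_J$ is a limit of objects of the form $\pi_*E$. Indeed, its cobar resolution becomes split after applying $\pi^*$, which is conservative and preserves limits.

As $\Upsilon_J$ preserves limits, it is fully faithful. Its essential image is closed under limits, and contains every $\pi_*E$ by \eqref{eq:mate}. Hence $\Upsilon_J$ is an equivalence. \qed

\subsection{Closure relations}
Let $J$ be of finite type. By Theorem \ref{t:orbits}(2), the $H^+$-orbits and the $H^-$-orbits on $X_J$ are indexed by the same quotient of $\Lambda$. The equivalence classes are finite, since the positions in one class lie in a double coset of $W_J$. This defines the duality of orbits on $X_J$.

\begin{thm}\label{t:order}
The orbits on $X_J$ are locally closed, and the duality reverses the closure order. The functor $\Upsilon_J$ takes the $!$-extensions from an $H^+$-orbit onto the $*$-extensions from the dual orbit. It preserves their stalks along these orbits up to a shift depending only on the orbit.
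\end{thm}
\begin{proof}
We begin with $X$. For either sign the orbits are locally closed, and intervals in the closure order are finite. So the order is generated by its covering relations.

For a covering relation, the union of the two orbits is locally closed. Let $i$ and $j$ be the inclusions of the closed and the open orbit into this union, all pulled back to $\tX$. Then $i^*j_*k=i^!j_!k[1]$ is nonzero. Otherwise $j_!k=j_*k$ would be a direct summand of the constant sheaf, and the open orbit would be closed in the union.

Thus, if $\cO^+_\lambda$ covers $\cO^+_\mu$, there is a nonzero morphism from an object of $\Delta_\mu$ to an object of $\Delta_\lambda$. Conversely, any such morphism forces $\cO^+_\mu\subset\overline{\cO^+_\lambda}$. Likewise, if $\cO^-_\mu$ covers $\cO^-_\lambda$, there is a nonzero morphism from an object of $\nabla_\mu$ to an object of $\nabla_\lambda$, and any such morphism forces $\cO^-_\lambda\subset\overline{\cO^-_\mu}$. Theorem \ref{t:main} matches the two kinds of morphisms, so the order is reversed.

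The map $X\to X_J$ is open, so preimages commute with closures. Hence the orbit of a class $\bar\mu$ lies in the closure of the orbit of $\bar\lambda$ if and only if $\cO^\pm_\mu\subset\overline{\cO^\pm_\lambda}$ for some $\mu\in\bar\mu$ and $\lambda\in\bar\lambda$. This shows that the order is reversed on $X_J$. When the condition holds, every $\mu\in\bar\mu$ admits such a $\lambda$. Applying this to a maximal element of $\bar\lambda\cup\bar\mu$ shows that the closure relation is antisymmetric. Each orbit lies in a closed, respectively open, finite union of orbits, so the orbits are locally closed.

The functor $\pi^*$ is conservative and commutes with both kinds of extension. So $F$ is a $!$-extension from the orbit of $\bar\lambda$ if and only if $\pi^*F$ lies in the category generated under cones by the $\Delta_\lambda$ with $\lambda\in\bar\lambda$. The same holds for $*$-extensions and the $\nabla_\lambda$. The assertion on extensions now follows from $(*_\lambda)$.

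For the stalks, choose $\lambda\in\bar\lambda$ such that $\cO^-_\lambda$ is not in the closure of any other member of the class. The other $\nabla_\mu$ vanish along $\tC_\lambda$, so the shift is $d_\lambda$.
\end{proof}

\section{Hecke actions and the affine Grassmannian}\label{s:hecke}
In this section we prove the remaining part of Theorem \ref{i:main}, and explain how \eqref{eq:CN} follows from it. All subsets of $S$ are now of finite type.

\subsection{Convolution}
Let $\cA\in D(\hP_J\bs\hG/\hP_{J'})$ be supported on finitely many double cosets. Right convolution with $\cA$ is a functor $D(H\bs X_J)\to D(H\bs X_{J'})$ for every $H$. It commutes with $q^*$ and $p^*$ by proper base change. By adjunction we obtain a map
\begin{equation}\label{eq:conv}
\Upsilon_J(F)\star\cA\longrightarrow\Upsilon_{J'}(F\star\cA),
\end{equation}
compatible with the associativity of convolution.

\begin{prop}\label{p:hecke}
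The map \eqref{eq:conv} is an isomorphism.
\end{prop}
\begin{proof}
Bound the support of $\cA$ by a closed finite union of double cosets. Both sides then preserve colimits in $\cA$, because $\Upsilon_{J'}$ is an equivalence.

Such kernels are generated under colimits by direct images of kernels on $\hB\bs\hG/\hB$. Indeed, pullback to this stack is conservative, and its left adjoint is a shift of the direct image. The equivariant category of a Bruhat cell is the category of sheaves on the classifying stack of $T$, which is generated under colimits by the shifts of the constant sheaf.

By induction on length, we may therefore take $\cA$ to be the direct image of the constant sheaf on a Bott--Samelson variety. Convolution with such an $\cA$ is a composite of a translation by $\Omega$ with pullbacks and direct images along smooth proper maps between flag manifolds. For each of these functors the exchange map with $\Upsilon$ is invertible, by (S2) and (S3).
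\end{proof}

\subsection{Comparison with the theorem of Chen and Nadler}\label{ss:compare}
In \cite{CN1}, the left side of \eqref{eq:CN} is defined as a category of sheaves on $H_c\bs\Gr$ constructible for the $K(\cK)$-orbits. The next result shows that this agrees with our definition.

\begin{prop}\label{p:compare}
The functor $q^*:D(H^+\bs X_J)\to D(H_c\bs X_J)$ is fully faithful. Its essential image consists of the objects whose cohomology sheaves are locally constant on $H_c\bs\cO$ for every $H^+$-orbit $\cO$.
\end{prop}
\begin{proof}
A label of minimal length is of Levi type. For a Levi coset containing its position, the proof of Proposition \ref{p:levi} shows that $H_c$ and $H^+$ have the same orbit through $u_1P$, where $P$ is the parabolic subgroup of that coset. Hence $H_c\bs H^+\is K_{1,c}\bs(K_1^+\ltimes R_1)$. This is the fibre of $q$, and it is contractible. By (S4), $q^*$ is fully faithful and its image contains all objects of the stated kind.

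Conversely, let $F$ be $H^+$-equivariant. The preimage in $X$ of an orbit in $X_J$ contains a relatively open orbit, which maps onto it with local sections. So we may assume $J=\emptyset$.

For $\lambda$ of Levi type, Proposition \ref{p:levi} identifies $H_c\bs\cO^+_\lambda$ with the $K_{i,c}$-quotient of a finite-dimensional $K_i^+$-orbit. Local constancy is clear there. Suppose next that $\lambda\xrightarrow{s}\lambda'$. Sending a point of $\cO^+_{\lambda'}$ to the point of $\cO^+_\lambda$ on its $s$-line defines an equivariant bundle with fibre $\bC$. By Lemma \ref{l:line}(1), $F$ is constant on its fibres. So $F|_{\cO^+_{\lambda'}}$ is pulled back from an equivariant object on $\cO^+_\lambda$, and we conclude by induction.
\end{proof}

Now take family (i) of the introduction, $Y=\Gr$ and $k=\bC$. By Proposition \ref{p:compare}, the category $D_c(K(\cK)\bs\Gr)$ of \cite{CN1} is generated under cones by the $!$-extensions of equivariant local systems of finite rank on orbits. By Theorem \ref{t:order}, $p_*$ maps it equivalently onto the category generated by the $*$-extensions of such local systems on $LG_\bR$-orbits.

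By \cite[\S\S5, 6]{CN1}, the stack $LG_\bR\bs\Gr$ is real analytic and locally of finite type, and $H_c\bs\Gr$ is of ind-finite type. Verdier duality preserves $D_c(K(\cK)\bs\Gr)$, exchanges $p_*$ with $p_!$, and carries the target category above onto $D_!(LG_\bR\bs\Gr)$. Thus $p_!$ is an equivalence, which is \eqref{eq:CN}.

\appendix
\section{Sheaves on quotient stacks}\label{s:app}

\subsection{Spaces}
We regard a space as a condensed set. That is, we record its \emph{compact families}, the continuous maps into it from compact Hausdorff spaces. For an ind-scheme these are the continuous maps into the complex points of one of its defining closed subschemes, with the classical topology.

A map is a \emph{cover} if every compact family in the target lifts after pullback along a surjection of compact Hausdorff spaces. Maps with local sections are covers. A \emph{fibre bundle} is a map which becomes a product after a cover. Quotients by groups are quotient stacks for this topology. In particular, if an orbit map is a cover, the quotient of the orbit is the classifying stack of the stabilizer.

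\subsection{Sheaves}
For a stack $\cY$, let $D(\cY)$ be the stable $\infty$-category of \cite[\S3.5]{HM}. It is the limit, under pullback, of the derived categories of sheaves of $k$-modules on the profinite sets mapping to $\cY$, with the usual bound on their size. It satisfies descent along covers. On a finite-dimensional locally compact space it is the usual unbounded derived category, and on the quotient of such a space by a Lie group it is the equivariant derived category. Every map $f$ gives adjoint functors $f^*$ and $f_*$, and $\Hom$ always denotes the full complex of morphisms.

We use the four properties below. By descent they reduce to the classical statements over a profinite base \cite[Chapters II, III]{KS}, \cite[\S4.8]{HM}.

\begin{enumerate}[(S1)]
\item An object is zero if all its stalks are zero. An open substack $j$ and its closed complement $i$ give a recollement, and $j_!$ and $i_*$ commute with pullback. Suppose $\cY$ is a filtered union of closed, or of open, substacks $i_a:\cY_a\to\cY$, and that every compact family lies in one of them. Then $D(\cY)=\lim D(\cY_a)$, and $F=\lim i_{a*}i_a^*F$ for every $F$.

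\item Let $f$ be a fibre bundle with finite-dimensional locally compact fibre. Then $f_!$ is defined, commutes with pullback and satisfies the projection formula. It equals $f_*$ when the fibre is compact.

\item Let $f$ be a fibre bundle whose fibre is a manifold or an increasing union of compact polyhedra. Then $f^*$ has a left adjoint $f_\natural$ which commutes with pullback. By adjunction, $f^*$ preserves limits and commutes with all direct images. For a manifold, $f_\natural=f_!(-\otimes f^!k)$. For a compact polyhedron one glues along the closed simplices, and for an increasing union one takes the colimit of the left adjoints.

\item Let $f$ be a fibre bundle with contractible fibre. Then $f^*$ is fully faithful, and its image consists of the objects that are constant along every path in every fibre. For the fibre $[0,1]$ this follows from proper base change, and the general case follows by pulling back along a contraction.

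In particular, let $H=H_0\ltimes R$ act on $Y$, with $R$ contractible and acting trivially. Then restriction $D(H\bs Y)\to D(H_0\bs Y)$ is an equivalence: it is fully faithful, and inflation is a right inverse.
\end{enumerate}

\begin{thebibliography}{GHM}

\bibitem[BBM]{BBM} A. Beilinson, R. Bezrukavnikov and I. Mirkovi\'c, \emph{Tilting exercises}, Mosc. Math. J. 4 (2004).

\bibitem[C]{C} T.-H. Chen, \emph{Geometric Langlands on the twistor $\mathbb P^1$ and relative derived Satake}, arXiv:2612.00877.

\bibitem[CN1]{CN1} T.-H. Chen and D. Nadler, \emph{Affine Matsuki correspondence for sheaves}, arXiv:1805.06514.

\bibitem[CN2]{CN2} T.-H. Chen and D. Nadler, \emph{Real groups, symmetric varieties and Langlands duality}, arXiv:2403.13995.

\bibitem[CY]{CY} T.-H. Chen and L. Yi, \emph{Matsuki duality for loop groups}, arXiv:2604.15712.

\bibitem[GHM]{GHM} R. Gramlich (K\"ohl), M. Horn and B. M\"uhlherr, \emph{Abstract involutions of algebraic groups and of Kac--Moody groups}, J. Group Theory 14 (2011), arXiv:0905.1280.

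\bibitem[HM]{HM} C. Heyer and L. Mann, \emph{6-functor formalisms and smooth representations}, arXiv:2410.13038.

\bibitem[KP]{KP} V. Kac and D. Peterson, \emph{Defining relations of certain infinite dimensional groups}, Ast\'erisque, hors s\'erie (1985).

\bibitem[KW]{KW} V. Kac and S. P. Wang, \emph{On automorphisms of Kac--Moody algebras and groups}, Adv. Math. 92 (1992).

\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[Ku]{Ku} S. Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Birkh\"auser, 2002.

\bibitem[LV]{LV} G. Lusztig and D. Vogan, \emph{Singularities of closures of $K$-orbits on flag manifolds}, Invent. Math. 71 (1983).

\bibitem[Ma]{Ma} O. Mathieu, \emph{Construction d'un groupe de Kac--Moody et applications}, Compositio Math. 69 (1989).

\bibitem[M]{M} T. Matsuki, \emph{The orbits of affine symmetric spaces under the action of minimal parabolic subgroups}, J. Math. Soc. Japan 31 (1979).

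\bibitem[MUV]{MUV} I. Mirkovi\'c, T. Uzawa and K. Vilonen, \emph{Matsuki correspondence for sheaves}, Invent. Math. 109 (1992).

\bibitem[N]{N} D. Nadler, \emph{Matsuki correspondence for the affine Grassmannian}, Duke Math. J. 124 (2004).

\bibitem[PK]{PK} D. Peterson and V. Kac, \emph{Infinite flag varieties and conjugacy theorems}, Proc. Nat. Acad. Sci. U.S.A. 80 (1983).

\bibitem[PS]{PS} A. Pressley and G. Segal, \emph{Loop groups}, Oxford University Press, 1986.

\bibitem[R]{R} R. W. Richardson, \emph{Conjugacy classes of involutions in Coxeter groups}, Bull. Austral. Math. Soc. 26 (1982).

\bibitem[Sp]{Sp} T. A. Springer, \emph{Some results on algebraic groups with involutions}, Adv. Stud. Pure Math. 6 (1985).

\bibitem[Y]{Y} Z. Yun, \emph{Weights of mixed tilting sheaves and geometric Ringel duality}, Selecta Math. 14 (2009).

\end{thebibliography}

\end{document}
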